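\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Def}[The]{Definition}
\theoremstyle{definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Ex}[The]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\begin{center}
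{\Large\bf Sharp Characterisations of Page-$r$-$\del\delbar$-Manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent{\small{\bf Abstract.} Popovici, Stelzig and Ugarte characterised page-$(r-1)$-$\del\delbar$-manifolds by means of the $E_r$-Bott-Chern and $E_r$-Aeppli cohomologies. We sharpen their theorem and correct its numerical part. The equality of the $E_r$-Bott-Chern and $E_r$-Aeppli numbers characterises these manifolds in dimension $n$ if and only if $r=1$ or $n\leq 2$. For $n\geq3$, no criterion can be built from the Betti numbers and the dimensions on the pages $\geq2$. We give two numerical criteria that are valid for all $r$ and $n$. We then determine all the sets of degrees in which it suffices to compare the two cohomologies, and all the sets of bidegrees in which the comparison detects purity. The main tool for sharpness is a realisation theorem: every family of zigzags around the middle degree that obeys the standard restrictions is exactly the family of zigzags of length $\geq2$ of a compact complex $n$-fold, for every $n\geq3$.}

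\section{Introduction}

Throughout, $X$ is a connected compact complex manifold of dimension $n$ and $r$ is a positive integer.

\vspace{1ex}

(I)\, Write $E_r^{p,\,q}(X)$ for the spaces on the $r$-th page of the Fr\"olicher spectral sequence. Following [PSU24], $X$ is a {\bf page-$(r-1)$-$\del\delbar$-manifold} if $E_r(X)=E_\infty(X)$ and the De Rham cohomology is {\bf pure}, namely the direct sum of its subspaces of classes representable by $(p,\,q)$-forms. For $r=1$, this is the $\del\delbar$-property. In [PSU21], Popovici, Stelzig and Ugarte introduced the {\bf $E_r$-Bott-Chern} and {\bf $E_r$-Aeppli} cohomologies (see $\S$\ref{sub:zigzags}), which come with maps
$$\iota_r^{p,\,q}:E_{r,\,BC}^{p,\,q}(X)\longrightarrow E_{r,\,A}^{p,\,q}(X)$$
induced by the identity. We denote dimensions by lower-case letters, with $h_{BC}=e_{1,\,BC}$ and $h_A=e_{1,\,A}$. A single superscript is a total degree, the absence of a superscript means the sum over all degrees, and $b$ is the total Betti number.

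The main theorem of [PSU21], Theorem 1.3 there, states that the page-$(r-1)$-$\del\delbar$-property is equivalent to each of the following conditions:

\vspace{1ex}

-- the notions of $d$-, $E_r$-, $\overline E_r$- and $E_r\overline E_r$-exactness agree on $d$-closed pure-type forms;

-- the map $\iota_r^{p,\,q}$ is bijective (equivalently, injective) in every bidegree;

-- the dimensions satisfy
\begin{equation}\label{eqn:star}\tag{$\star$}
e_{r,\,BC}^k=e_{r,\,A}^k\qquad\mbox{for all } k.
\end{equation}

(II)\, For $r=1$, the criterion (\ref{eqn:star}) is due to Angella and Tardini [AT17]. It followed the Fr\"olicher-type inequality of Angella and Tomassini [AT13]. For arbitrary $r$, it is proved in [PSU24] that
\begin{equation}\label{eqn:PSU}
h_{BC}\geq e_1+\dots+e_{r-1}-(r-2)\,b,
\end{equation}
with equality exactly on page-$(r-1)$-$\del\delbar$-manifolds.

\vspace{1ex}

(III)\, The double complex $\cA_X$ of smooth forms is a direct sum of {\bf squares} and {\bf zigzags} ([KQ20], [Ste21]), and each of the above conditions can be read off the zigzags. To show that a criterion cannot be weakened, one needs manifolds containing a given zigzag and no other zigzag that the weakened criterion would detect. Arbitrarily long zigzags of even length occur in [BR14] and [KS23], but those examples do not come with such control.

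\subsection{The new characterisations}

Our first result keeps a single exactness implication and about a quarter of the bidegrees, and replaces (\ref{eqn:star}) by two other numerical conditions.

\begin{The}\label{The:main} The following properties are equivalent.
\begin{enumerate}
\item[(A)] $X$ is a {\bf page-$(r-1)$-$\del\delbar$-manifold}.
\item[(B)] Every $d$-closed and $\del$-exact pure-type form is $E_r$-exact.
\item[(C)] The map $\iota_r^{p,\,q}$ is bijective whenever $p+q\leq n$ and $p$ is even. (One may replace ``even'' by ``odd''.)
\item[(D)] $h_A^k-e_{r,\,BC}^k=h_{BC}^{k+1}-e_{r,\,BC}^{k+1}$ for $k=1,\dots,n-1$.
\item[(E)] Equality holds in the following inequality, which is valid on every $X$:
\begin{equation}\label{eqn:ineq}
h_{BC}\geq e_{2,\,BC}+e_1-e_r.
\end{equation}
\end{enumerate}
\end{The}

For $r=1$, (D) is the Angella-Tardini criterion. Inequality (\ref{eqn:ineq}) implies (\ref{eqn:PSU}), see Remark \ref{Rem:compare}. Condition (\ref{eqn:star}) is absent from the list because it is not equivalent to (A) in general.

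\begin{The}\label{The:numerical} (i)\, Condition (\ref{eqn:star}) characterises the page-$(r-1)$-$\del\delbar$-manifolds of dimension $n$ {\bf if and only if} $r=1$ or $n\leq2$.

(ii)\, For every $n\geq3$, there are diffeomorphic compact complex $n$-folds $X$ and $X'$ with the same numbers $e_j^{p,\,q}$ for all $j\geq1$ and the same numbers $e_{j,\,BC}^{p,\,q}$, $e_{j,\,A}^{p,\,q}$ for all $j\geq2$, such that $X'$ is a $\del\delbar$-manifold, while the De Rham cohomology of $X$ is not pure.
\end{The}

Thus, the classical Bott-Chern or Aeppli numbers have to appear in criteria such as (D) and (E). The argument for (\ref{eqn:star}) in [PSU21, Corollary 4.9] treats one zigzag at a time, but for $r\geq2$ the contributions of two zigzags of length three can cancel. This happens on the standard Calabi-Eckmann threefold (Example \ref{Ex:CE}). A related effect of these zigzags on a different equality was noticed in [PSU21, Remark 4.8].

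\subsection{The degrees and bidegrees that have to be tested}

We call $(0,\,0)$, $(n,\,0)$, $(0,\,n)$ and $(n,\,n)$ the {\it corners} of $\{0,\dots,n\}^2$. For a subset $S$ of $\{0,\dots,n\}^2$, let $\widehat S$ be its closure under {\it conjugation} $(p,\,q)\mapsto(q,\,p)$ and {\it duality} $(p,\,q)\mapsto(n-p,\,n-q)$.

\begin{Def} A {\bf short pair}, resp. a {\bf long pair}, is a subset of $\{0,\dots,n\}^2$ that contains no corner and is of the shape
$$\{(p+1,\,q),\,(p,\,q+1)\},\qquad\mbox{resp.}\qquad\{(p,\,q),\,(p+r,\,q-r+1)\}.$$
We say that $X$ {\bf passes the test on $S$} if $\iota_r^{p,\,q}$ is bijective for all $(p,\,q)\in S$.
\end{Def}

\begin{The}\label{The:test} Let $n\geq3$, $r\geq2$ and $S\subset\{0,\dots,n\}^2$.

(i)\, Every $n$-fold passing the test on $S$ has pure De Rham cohomology {\bf if and only if} $\widehat S$ meets every short pair. In that case, all these $n$-folds are page-$r$-$\del\delbar$-manifolds.

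(ii)\, If $\widehat S$ meets every short pair and every long pair, the $n$-folds passing the test on $S$ are exactly the page-$(r-1)$-$\del\delbar$-manifolds.

(iii)\, The converse of (ii) holds for every $S$ if $r\geq n$. It holds for every $r\geq2$ if $S$ is of the shape $\{p+q\in K\}$ or $\{p-q\in K\}$ with $K\subset\Z$. In particular, the bijectivity of $\iota_r$ in the total degrees $k\in K$ characterises the page-$(r-1)$-$\del\delbar$-manifolds {\bf if and only if} $K$ contains $k$ or $2n-k$ for every $k=1,\dots,n$.
\end{The}

We do not know whether the converse of (ii) holds for every $S$ when $r<n$. The proof shows that all the short pairs are needed, as are all the long pairs with a member of total degree $n$. The other long pairs remain undecided.

\subsection{A realisation theorem}

The proof of Theorem \ref{The:main} is a count of zigzags, given in $\S$\ref{sec:char}. Most of the work goes into the two constructions that establish sharpness. The first one, in $\S$\ref{sec:curves}, uses harmonic functions with prescribed multipliers on a Riemann surface. The second one, in $\S$\ref{sec:elliptic}, gives the next statement. A zigzag is called {\it proper} if its length is at least two.

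\begin{The}\label{The:realisation} Let $n\geq3$. Let $\cZ$ be a finite direct sum of proper zigzags lying in $\{0,\dots,n\}^2$, in total degrees $n-1$ and $n$, and avoiding the corners. Suppose that conjugate zigzags have the same multiplicity in $\cZ$. Then there is a compact complex $n$-fold whose proper zigzags are {\bf exactly} those of $\cZ$ and their duals, with the same multiplicities.
\end{The}

The conditions on the corners and on conjugation are necessary, see (Z2) below. The theorem also settles how the conditions in Theorem \ref{The:main} depend on $r$ in each dimension.

\begin{Cor}\label{Cor:range} Let $n\geq3$ and $r\geq1$. There is an $n$-dimensional page-$r$-$\del\delbar$-manifold that is not a page-$(r-1)$-$\del\delbar$-manifold if and only if $r\leq n-1$.
\end{Cor}

For $r\geq2$, the existence of such manifolds in some dimension is a question recorded in [Ste25, $\S2.1$]. For $r=n-1$, compare [Ste22, Problem 11.2], where purity is not required.

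\section{Characterisations of page-$(r-1)$-$\del\delbar$-manifolds}\label{sec:char}

\subsection{Higher-page cohomologies of zigzags}\label{sub:zigzags}

We recall the definitions of [PSU21, $\S2$ and $\S3$]. They make sense in any double complex. A pure-type element $\alpha$ is {\it $E_r\overline E_r$-closed} if $\del\delbar\alpha=0$ and there are elements $\eta_i,\rho_i$ with
$$\eta_0=\rho_0=\alpha,\qquad\del\eta_{i-1}=\delbar\eta_i,\qquad\delbar\rho_{i-1}=\del\rho_i\qquad(1\leq i\leq r-1).$$
It is {\it $E_r\overline E_r$-exact} if $\alpha=\del v_{r-1}+\del\delbar\xi+\delbar w_{r-1}$, and {\it $E_r$-exact} if $\alpha=\del v_{r-1}+\delbar\xi$, where
$$v_0=w_0=0,\qquad\delbar v_i=\del v_{i-1},\qquad\del w_i=\delbar w_{i-1}\qquad(1\leq i\leq r-1).$$
The space $E_{r,\,BC}$ consists of the $d$-closed elements modulo the $E_r\overline E_r$-exact ones, and $E_{r,\,A}$ of the $E_r\overline E_r$-closed elements modulo $\im\del+\im\delbar$, bidegree by bidegree.

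A zigzag of length one is a {\it dot}. A proper zigzag {\it in degrees $(k,\,k+1)$} is generated by pure-type elements $a_1,\dots,a_l$ of total degree $k$, its {\it lower vertices}, with $\del\delbar a_i=0$ for all $i$ and $\del a_i=\delbar a_{i+1}\neq0$ for $i<l$. The non-zero elements among $\delbar a_1,\del a_1,\dots,\del a_l$ are its {\it upper vertices}. There are four types:

\begin{center}
\begin{tabular}{c|c|c|c}
type & relations & upper vertices & ends\\ \hline
$I$ & $\delbar a_1=0\neq\del a_l$ & $l$ & $a_1$, $\del a_l$\\
$II$ & $\delbar a_1\neq0=\del a_l$ & $l$ & $\delbar a_1$, $a_l$\\
$L$ & $\delbar a_1\neq0\neq\del a_l$ & $l+1$ & $\delbar a_1$, $\del a_l$\\
$M$ & $\delbar a_1=0=\del a_l$, $l\geq2$ & $l-1$ & $a_1$, $a_l$
\end{tabular}
\end{center}

\noindent Types $I$ and $II$ are called {\it even}. We call a zigzag {\bf bad} if it is of type $L$, of type $M$, or even with $l\geq r$. We will use the following facts from [Ste21].

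\begin{enumerate}
\item[(Z1)] A bounded double complex is a direct sum of squares and zigzags, with unique multiplicities. The multiplicities of zigzags are preserved by {\it $E_1$-isomorphisms}, namely by morphisms inducing isomorphisms in $\del$- and $\delbar$-cohomology.
\item[(Z2)] The complex $\cA_X$ has finitely many zigzags. Their collection is invariant under conjugation, which exchanges types $I$ and $II$, and under duality, which exchanges types $L$ and $M$. No proper zigzag meets a corner. (For the last point: pluriharmonic functions are constant and exact holomorphic $n$-forms vanish.)
\item[(Z3)] A dot, or a zigzag of type $L$ or $M$, contributes $1$ to $b$ and to every $e_j$. Type $I$ contributes $2$ to $e_j$ for $j\leq l$. There are no other contributions. The De Rham cohomology is pure if and only if types $L$ and $M$ are absent. So, $X$ is a page-$(r-1)$-$\del\delbar$-manifold if and only if $\cA_X$ has no bad zigzag.
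\end{enumerate}

By (Z2), if $\cA_X$ has a bad zigzag, it has one in degrees $(k,\,k+1)$ with $1\leq k\leq n-1$.

We say that an upper vertex {\it dies} (on page $r$) if it is among the first $r-1$ upper vertices counted from an end that is a lower vertex. A lower vertex {\it dies} if it is among the first $r-1$ lower vertices counted from an end that is an upper vertex. The other vertices {\it survive}. The next lemma is essentially [PSU21, Observation 4.4 and Lemma 4.5].

\begin{Lem}\label{Lem:survive} The dots and the surviving upper vertices form a basis of $E_{r,\,BC}$. The dots and the surviving lower vertices form a basis of $E_{r,\,A}$. Hence, the set
$$\Phi_r(X):=\{(p,\,q)\,\mid\,\iota_r^{p,\,q}\mbox{ is not bijective}\}$$
is the set of bidegrees of the surviving vertices of the proper zigzags of $\cA_X$.
\end{Lem}

\noindent{\it Proof.} All the notions are compatible with direct sums, and squares contribute nothing. Suppose that an upper vertex equals $\del v_{r-1}$, with $v_i$ as above. The equations $\delbar v_i=\del v_{i-1}$ force $v_{r-1},v_{r-2},\dots$ to be non-zero multiples of consecutive lower vertices until a $\delbar$-closed one is reached. Since $\delbar v_1=0$, they can be solved exactly when $\delbar a_1=0$ and the vertex is one of $\del a_1,\dots,\del a_{r-1}$. Likewise, the equations $\del\eta_{i-1}=\delbar\eta_i$ starting from a lower vertex can be solved unless they run into an end $\del a_l\neq0$ within $r-1$ steps. The other two systems are symmetric to these. Finally, $\iota_r$ is the identity on dots and kills all the upper vertices. \hfill$\Box$

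\vspace{2ex}

In type $L$, all the upper vertices survive. In type $M$, all the lower vertices survive. In an even zigzag, the $\max(l-r+1,\,0)$ upper vertices nearest to the upper end survive, together with as many lower vertices nearest to the lower end. Since $\Phi_r(X)$ is invariant under conjugation and duality, we get

\begin{Cor}\label{Cor:pairs} A zigzag of type $L$ or $M$, or an even zigzag with $l>r$, contributes a short pair to $\Phi_r(X)$. An even zigzag with $l=r$ contributes exactly the bidegrees of its two ends, which form a long pair in type $I$. An even zigzag with $l<r$ contributes nothing.

In particular, suppose that $X$ passes the test on $S$. If $\widehat S$ meets every short pair, $X$ is a page-$r$-$\del\delbar$-manifold. If $\widehat S$ also meets every long pair, $X$ is a page-$(r-1)$-$\del\delbar$-manifold.
\end{Cor}

\subsection{Proof of Theorem \ref{The:main}}

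$\bullet$ $(A)\Leftrightarrow(B)$. Property (B) holds on squares and dots. It holds in type $II$, where all the upper vertices are $\delbar$-exact, and in type $I$ with $l<r$, where they are all of the shape $\del v_{r-1}$. Conversely, if (A) fails, (Z2) provides a zigzag of type $L$, or one of type $I$ with $l\geq r$. Its end $\del a_l$ is $d$-closed and $\del$-exact, but not $E_r$-exact.

\vspace{1ex}

$\bullet$ $(A)\Leftrightarrow(C)$. If (A) holds, $\Phi_r(X)$ is empty. Otherwise, there is a bad zigzag in total degrees $\leq n$, so $\Phi_r(X)\cap\{p+q\leq n\}$ contains a short or a long pair, together with its conjugate. The first index takes both parities on a short pair, on a long pair if $r$ is odd, and on the conjugate of a long pair if $r$ is even. So, both versions of (C) fail.

\vspace{1ex}

$\bullet$ $(A)\Leftrightarrow(D)$. Suppose there is no bad zigzag in degrees $(k-1,\,k)$. Then $e_{r,\,BC}^k$ is the number of dots of degree $k$. Hence $h_A^k-e_{r,\,BC}^k$ counts the lower vertices of the zigzags in degrees $(k,\,k+1)$, while $h_{BC}^{k+1}-e_{r,\,BC}^{k+1}$ counts their dying upper vertices. In a zigzag with $l$ lower vertices, the number of dying upper vertices is $0$ in type $L$, at most $l-1$ in type $M$, and $\min(l,\,r-1)$ in the even types. So, the $k$-th equality in (D) holds if and only if there is no bad zigzag in degrees $(k,\,k+1)$. There are no proper zigzags in degrees $(0,\,1)$, so we conclude by induction on $k$.

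\vspace{1ex}

$\bullet$ $(A)\Leftrightarrow(E)$. The difference $h_{BC}-e_{2,\,BC}$ counts the upper vertices that die on page $2$. There is one in each even zigzag, there are $\min(l-1,\,2)$ in type $M$, and none in type $L$. By (Z2) and (Z3), $e_1-e_r$ is the number of even zigzags with $l<r$. Therefore,
$$h_{BC}-e_{2,\,BC}-e_1+e_r=\#\{\mbox{even zigzags with }l\geq r\}+\sum_{\mathrm{type}\ M}\min(l-1,\,2).$$
This is non-negative. Since types $L$ and $M$ are dual, it vanishes exactly when there is no bad zigzag. \hfill$\Box$

\begin{Rem}\label{Rem:compare} A zigzag of type $L$ and its dual contribute together at least $2$ to $e_{2,\,BC}$ and exactly $2$ to $b$. An even zigzag contributes $l-1$ to $e_{2,\,BC}$. Since $e_i-b$ is the number of even zigzags with $l\geq i$, we get $e_{2,\,BC}-b\geq\sum_{i\geq2}(e_i-b)$. So, the right-hand side of (\ref{eqn:ineq}) is at least $b+\sum_{i\neq r}(e_i-b)$, while that of (\ref{eqn:PSU}) equals $b+\sum_{i<r}(e_i-b)$.
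\end{Rem}

\section{First construction: torus bundles over curves}\label{sec:curves}

Let $W$ be the direct sum of the two zigzags of length three supported on
$$\{(0,\,0),\,(1,\,0),\,(0,\,1)\}\qquad\mbox{and}\qquad\{(1,\,0),\,(0,\,1),\,(1,\,1)\},$$
and let $W[p,\,q]$ be its translate by $(p,\,q)$. For $j\geq2$, each of $E_1(W)$, $E_{j,\,BC}(W)$ and $E_{j,\,A}(W)$ has dimension one in bidegrees $(1,\,0)$ and $(0,\,1)$ and vanishes elsewhere. So, these dimensions do not distinguish $W$ from two dots.

We will realise translates of $W$ on suspensions of a torus automorphism. Nakamura's manifolds [Nak75] are of this kind, over an elliptic curve. We use a curve of higher genus and adjust its complex structure.

\subsection{Harmonic functions with prescribed multipliers}

Let $C$ be a compact Riemann surface with a connected infinite cyclic covering $\widetilde C$, and let $t$ generate the deck group. For $\zeta\in\C^\star$, let $\cA_\zeta$ be the double complex of forms $\alpha$ on $\widetilde C$ with $t^\star\alpha=\zeta\alpha$, and let $\cH_\zeta\subset\cA_\zeta^{0,\,0}$ be the space of harmonic functions.

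The proof of the next lemma degenerates $C$ to a weighted graph and corrects the error by varying the weights. This idea is borrowed from Colin de Verdi\`ere's work on prescribed eigenvalues [CdV87].

\begin{Lem}\label{Lem:harmonic} Let $\zeta_0\in\C\setminus\R$ with $|\zeta_0|\neq1$. Put $\Sigma_0=\{\zeta_0^{\pm1},\,\bar\zeta_0^{\pm1}\}$ and let $\Sigma\subset\C^\star\setminus\{1\}$ be a finite set containing $\Sigma_0$. There is a closed surface $C$, with a covering as above, that carries two complex structures with the following properties.

(i)\, For the first one, $\cH_\zeta=0$ if $\zeta\in\Sigma\setminus\Sigma_0$. If $\zeta\in\Sigma_0$, then $\cH_\zeta$ is spanned by one function, which is neither holomorphic nor antiholomorphic.

(ii)\, For the second one, $\cH_\zeta=0$ for all $\zeta\in\Sigma$.
\end{Lem}

\noindent{\it Proof.} $\bullet$ {\it The weights.} For $c\in\R^g$, put $P_c(\zeta)=\sum_{j=1}^gc_j\,(2-\zeta^j-\zeta^{-j})$. We may assume $|\zeta_0|>1$. The directions of the numbers $\zeta_0^j+\zeta_0^{-j}-2$ accumulate at every point of the closed subgroup of the unit circle generated by $\zeta_0/|\zeta_0|$. This subgroup has at least three elements, so it lies in no closed half-plane through $0$. Hence, for some $g\geq3$, the $\R$-linear map $c\mapsto P_c(\zeta_0)$ sends $\R_{\geq0}^g$ onto $\C$. In particular, it takes the value $-P_{(1,\dots,1)}(\zeta_0)$ there, so it vanishes at some $c^0\in\R_{>0}^g$.

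With $x=\zeta+\zeta^{-1}$ and $x_0=\zeta_0+\zeta_0^{-1}$, the function $(x-2)(x-x_0)(x-\bar x_0)$ is of the shape $P_c$, and its zero set is $\{1\}\cup\Sigma_0$. After adding a small generic multiple of it to $P_{c^0}$, we may assume that $P_{c^0}$ has no zero in $\Sigma\setminus\Sigma_0$. Choose a small closed $2$-dimensional disc $\Delta\subset\R^g_{>0}$ through $c^0$ on which this remains true and which $c\mapsto P_c(\zeta_0)$ maps homeomorphically onto a closed round disc centred at $0$.

\vspace{1ex}

$\bullet$ {\it The surface.} Let $\Omega\subset\Proj^1$ be the complement of $2g$ round discs with disjoint closures and with boundary circles $\gamma_j^\pm$. For $c\in\Delta$ and $\delta>0$, put $\ell_j=1/(\delta c_j)$. Form $C$ by attaching the flat cylinder $[0,\,\ell_j]\times\R/2\pi\Z$ from $\gamma_j^-$ to $\gamma_j^+$, for each $j$, by means of logarithmic coordinates around the discs. Form $\widetilde C$ from copies $t^i\Omega$, $i\in\Z$, by letting the $j$-th cylinder join $t^i\gamma_j^-$ to $t^{i+j}\gamma_j^+$.

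A function $u$ in the Sobolev space $H^1(\Omega)$ extends uniquely to a function $f\in H^1_{loc}(\widetilde C)$ that satisfies $t^\star f=\zeta f$ and is harmonic inside the cylinders. Let $u_{j\nu}^\pm$, $\nu\in\Z$, be the Fourier coefficients of $u$ on $\gamma_j^\pm$. On the cylinder issuing from $\gamma_j^-$, the $\nu$-th Fourier coefficient of $f$ at height $s$ is
$$\frac{u_{j\nu}^-\sinh\nu(\ell_j-s)+\zeta^ju_{j\nu}^+\sinh\nu s}{\sinh\nu\ell_j}.$$
By Green's formula and Weyl's lemma, $f\in\cH_\zeta$ if and only if $Q(u,\,v)=0$ for all $v\in H^1(\Omega)$, where
\begin{align*}
Q(u,\,v)=\int_\Omega\nabla u\cdot\nabla\bar v&+2\pi\sum_{j,\,\nu}\nu\coth(\nu\ell_j)\,\Big(u_{j\nu}^-\overline{v_{j\nu}^-}+u_{j\nu}^+\overline{v_{j\nu}^+}\Big)\\
&-2\pi\sum_{j,\,\nu}\frac{\nu}{\sinh(\nu\ell_j)}\,\Big(\zeta^ju_{j\nu}^+\overline{v_{j\nu}^-}+\zeta^{-j}u_{j\nu}^-\overline{v_{j\nu}^+}\Big).
\end{align*}
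For $\nu=0$, these expressions are read as limits, so both coefficients in $Q$ equal $1/\ell_j=\delta c_j$. For $\nu\neq0$, they equal $|\nu|+O(e^{-\ell_j})$ and $O(e^{-\ell_j})$, uniformly in $\nu$. By the trace theorem, we get
$$Q=Q_0+\delta Q_1+O(\delta^2)\qquad\mbox{as }\delta\to0,$$
in the norm of bounded sesquilinear forms on $H^1(\Omega)$, uniformly for $(c,\,\zeta)\in\Delta\times\Sigma$. Here $Q_1(1,\,1)=2\pi P_c(\zeta)$ and
$$Q_0(u,\,u)=\int_\Omega|\nabla u|^2+2\pi\sum_{j,\,\nu,\,\pm}|\nu|\,|u_{j\nu}^\pm|^2.$$

$\bullet$ {\it Reduction to one equation.} The form $Q_0$ vanishes when either argument is constant, and it is coercive on the functions of mean zero. By the Lax-Milgram theorem, for small $\delta$ there is a unique $w$ of mean zero with $Q(1+w,\,v)=0$ for all $v$ of mean zero. It depends continuously on $c$ and $\|w\|_{H^1}=O(\delta)$. Thus, $\cH_\zeta$ is spanned by the extension of $1+w$ if the number
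$$F_\delta(c,\,\zeta):=\frac{Q(1+w,\,1)}{2\pi\delta}=P_c(\zeta)+O(\delta)$$
vanishes, and $\cH_\zeta=0$ otherwise. The means of this extension over the two ends of the first cylinder are $1+O(\delta)$ and $\zeta+O(\delta)$. They differ for small $\delta$, so by Cauchy's theorem the extension is neither holomorphic nor antiholomorphic.

Fix a small $\delta$. Then $F_\delta$ has no zero on $\Delta\times(\Sigma\setminus\Sigma_0)$. Since $|P_c|$ is constant on $\Sigma_0$, it has none on $\del\Delta\times\Sigma$ either, so any $c\in\del\Delta$ gives (ii). By Brouwer's theorem, $F_\delta(c,\,\zeta_0)=0$ for some $c\in\Delta$. To see that this $c$ gives (i), it remains to note that $\dim\cH_\zeta$ is constant on $\Sigma_0$. Indeed, $\cH_{\bar\zeta}$ is the conjugate of $\cH_\zeta$, while $\del\delbar:\cA_\zeta^{0,\,0}\to\cA_\zeta^{1,\,1}$ is a Laplace-type operator, of index zero, whose cokernel is dual to $\cH_{1/\zeta}$. \hfill$\Box$

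\subsection{The suspensions and the proof of Theorem \ref{The:numerical}}

\begin{Prop}\label{Prop:suspension} Let $p,q\geq0$ with $1\leq p+q\leq n-2$. There is a compact complex $n$-fold $X$ whose proper zigzags are exactly those of $W[p,\,q]\oplus W[q,\,p]$ and their duals. It is diffeomorphic to a $\del\delbar$-manifold $X'$ with the same Hodge numbers.
\end{Prop}

\noindent{\it Proof.} $\bullet$ {\it The fibre.} Put $m=n-1\geq2$. Let $K$ be a totally imaginary number field of degree $2m$ whose Galois closure has group $\mathfrak S_{2m}$. (Take a monic integer polynomial whose reductions modulo three primes force this group, and add a large multiple of the product of these primes to its constant term.) By Dirichlet's theorem, $K$ has a unit $u$ of infinite order. Its norm is $1$. For a set $J$ of embeddings $\sigma:K\to\C$, put $\zeta_J=\prod_{\sigma\in J}\sigma(u)$.

The multiplicative relations among the $\sigma(u)$ span an $\mathfrak S_{2m}$-stable subspace of $\Q^{2m}$. It contains $(1,\dots,1)$ and it is proper, since $u$ has infinite order. So, it equals $\Q\cdot(1,\dots,1)$. Hence, the numbers $\zeta_J$ with $0<|J|<2m$ are pairwise distinct and different from $1$. Let $\Sigma$ be their set. Note that $\bar\zeta_J=\zeta_{\bar J}$ and $\zeta_J^{-1}=\zeta_{J^c}$.

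Choose pairwise non-conjugate embeddings $\sigma_1,\dots,\sigma_m$. They embed $\cO_K$ as a lattice in $\C^m$, and $u$ acts on the torus $T=\C^m/\cO_K$. The constant forms on $T$ have a basis of monomials $e_J$ with $u^\star e_J=\zeta_Je_J$. For
$$I=\{\sigma_1,\dots,\sigma_p,\,\bar\sigma_{p+1},\dots,\bar\sigma_{p+q}\},$$
the form $e_I$ has bidegree $(p,\,q)$. We have $\bar I\neq I$, and $\bar I\neq I^c$ because $|I|<m$. So, $\zeta_0:=\zeta_I$ is neither real nor of modulus one.

\vspace{1ex}

$\bullet$ {\it The manifolds.} Apply Lemma \ref{Lem:harmonic}. Let $X$ and $X'$ be the quotients of $\widetilde C\times T$ by the automorphism $(t,\,u^{-1})$, for the first and the second complex structure respectively. In both cases, the forms invariant under fibrewise translations make up the double complex $\bigoplus_J\cA_{\zeta_J}\otimes e_J$. Its inclusion in the complex of all forms is an $E_1$-isomorphism. Indeed, this holds over a disc in $C$ by the K\"unneth formula, and both sides are the global sections of complexes of fine sheaves on $C$.

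The two summands with $\zeta_J=1$ are translates of $\cA_C$ and have no proper zigzags. Let $\zeta\in\Sigma$. Since $H_A^{0,\,0}(\cA_\zeta)=\cH_\zeta$, the complex $\cA_\zeta$ has no proper zigzag in degrees $(0,\,1)$ if $\cH_\zeta=0$. If $\cH_\zeta=\C f$ with $\del f\neq0\neq\delbar f$, it has exactly one, which is of type $L$. By Serre duality, the zigzags of $\cA_\zeta$ in degrees $(1,\,2)$ are dual to those of $\cA_{1/\zeta}$ in degrees $(0,\,1)$. So, $X'$ has no proper zigzags, while $X$ has one translate of $W$ for each of $J=I,\,\bar I,\,I^c,\,\bar I^c$, as claimed.

Finally, for both structures and all $\zeta\in\Sigma$, the spaces $\cH_{\zeta^{\pm1}}$ contain no non-zero holomorphic function. By Serre duality and Riemann-Roch, the Hodge numbers of $\cA_\zeta$ are $h^{0,\,0}=h^{1,\,1}=0$ and $h^{1,\,0}=h^{0,\,1}=g-1$, where $g$ is the genus of $C$. So, $X$ and $X'$ have the same Hodge numbers. \hfill$\Box$

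\vspace{2ex}

\noindent{\it Proof of Theorem \ref{The:numerical}.} For (ii), take $(p,\,q)=(1,\,0)$ in Proposition \ref{Prop:suspension}. Neither manifold has even zigzags, so both spectral sequences degenerate at $E_1$. By the description of the cohomologies of $W$, the numbers $e_{j,\,BC}$ and $e_{j,\,A}$ with $j\geq2$ equal the Hodge numbers in every bidegree, on $X$ as well as on $X'$. The De Rham cohomology of $X$ is not pure, by (Z3).

In particular, (\ref{eqn:star}) does not imply (A) when $n\geq3$ and $r\geq2$. On the other hand, (A) always implies (\ref{eqn:star}), and for $r=1$, (\ref{eqn:star}) implies (D). It remains to treat $r\geq2$ and $n\leq2$. If (A) fails, then $n=2$ and there is a bad zigzag in degrees $(1,\,2)$. Its only possible upper vertex has bidegree $(1,\,1)$, so it is of type $M$. Its lower vertices survive, while $e_{r,\,BC}^1$ only counts dots. Hence $e_{r,\,A}^1>e_{r,\,BC}^1$. \hfill$\Box$

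\section{Second construction: elliptic fibre bundles}\label{sec:elliptic}

\subsection{A finite-dimensional model}

Let $E$ be an elliptic curve and let $P\to B$ be a holomorphic principal $E$-bundle over a compact K\"ahler manifold. Let $\theta$ be an $E$-invariant $(1,\,0)$-form on $P$, non-zero on the fibres, such that $d\theta=\sigma+\tau$ for closed forms $\sigma,\tau$ on $B$ of bidegrees $(2,\,0)$ and $(1,\,1)$. Thus,
\begin{equation}\label{eqn:structure}
\del\theta=\sigma,\qquad\delbar\theta=\tau,\qquad\del\bar\theta=\bar\tau,\qquad\delbar\bar\theta=\bar\sigma,\qquad\del\delbar(\theta\bar\theta)=\kappa:=\tau\bar\tau-\sigma\bar\sigma.
\end{equation}
Suppose that a finite group $G$ acts holomorphically on $P$, covering a free action on $B$, and that $g^\star\theta=\varepsilon(g)\,\theta$ for a character $\varepsilon:G\to\{\pm1\}$. Models of the following kind are classical for Dolbeault cohomology (cf. [Tan94]). We need one for the whole double complex.

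\begin{Lem}\label{Lem:model} The complex $\cA_{P/G}$ has the same zigzags as
$$\cK:=\big(\Lambda(\theta,\,\bar\theta)\otimes H^\bullet(B,\,\C)\big)^G,$$
where the differentials vanish on $H^\bullet(B,\,\C)$ and are given by (\ref{eqn:structure}) and the Leibniz rule.
\end{Lem}

\noindent{\it Proof.} The $E$-invariant forms on $P$ make up $\cA:=\Lambda(\theta,\,\bar\theta)\otimes\cA_B$. The representation of $E$ on the Dolbeault cohomology of $P$ is holomorphic, hence trivial. By averaging and conjugation, $\cA\subset\cA_P$ is an $E_1$-isomorphism.

On $\cA$, write $\del=\del_B+\delta'$ and $\delbar=\delbar_B+\delta''$, where $\del_B,\delbar_B$ differentiate the coefficients and $\delta',\delta''$ differentiate $\theta,\bar\theta$. The last two operators anticommute with the first two and lower the degree in $\theta,\bar\theta$ by one. Fix a $G$-invariant K\"ahler metric on $B$ and let $\Pi$ be the harmonic projection, acting on coefficients. The subcomplex $\cN=\cA_B\cap\ker\Pi$ of $\cA$ has no $\del$- or $\delbar$-cohomology, so $\cA\to\cA/\cN$ is an $E_1$-isomorphism.

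Let $x\in\cA$ have harmonic coefficients. By the $\del\delbar$-lemma,
$$\delta'x=\Pi\delta'x+\del_B\delbar_B\,a'(x),\qquad\delta''x=\Pi\delta''x+\del_B\delbar_B\,a''(x),$$
where we take the solutions of minimal norm, so that $a'$ and $a''$ are linear and equivariant. Put $\rho(x)=\del_Ba''(x)-\delbar_Ba'(x)$ and $\varphi(x)=x+\rho(x)$. Then $\varphi$ preserves bidegrees and
$$\del\varphi(x)-\varphi(\Pi\delta'x)=\delta'\rho(x)-\rho(\Pi\delta'x).$$
The right-hand side lies in $\im\del_B+\im\delbar_B$. It contains neither $\theta$ nor $\bar\theta$, since the degree in these variables has been lowered twice. So, it lies in $\cN$. The same holds with $\delbar,\delta''$ in place of $\del,\delta'$.

Hence $\varphi$ induces a morphism of double complexes $\Lambda(\theta,\,\bar\theta)\otimes H^\bullet(B,\,\C)\to\cA/\cN$. On the graded pieces of the filtration by the degree in $\theta,\bar\theta$, it is induced by the inclusion of the harmonic forms. So, it is an $E_1$-isomorphism. We conclude by taking $G$-invariants and applying (Z1). \hfill$\Box$

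\begin{Ex}\label{Ex:Hopf} For the Hopf manifold $(\C^n\setminus\{0\})/\langle2\rangle$ with $n\geq2$, we have $B=\Proj^{n-1}$, $\theta=\del\log|z|^2$, $\sigma=0$ and $\bar\tau=-\tau\neq0$. The elements $\theta\bar\theta\tau^j$ with $j\leq n-3$ generate squares. What remains consists of two dots, the zigzag $\langle\theta,\,\bar\theta,\,\tau\rangle$ of type $M$, and its dual. For $r\geq2$, the set $\Phi_r$ therefore consists of $(1,\,0)$, $(0,\,1)$ and their duals.
\end{Ex}

\begin{Ex}\label{Ex:CE} For the standard Calabi-Eckmann structure on $S^3\times S^3$, we have $B=\Proj^1\times\Proj^1$, $\sigma=0$ and $\tau=x+iy$, where $x,y$ are the point classes of the factors. So, $\tau\bar\tau=0\neq\tau^2$. The complex $\cK$ consists of two dots, four zigzags of length two generated by $\theta$, $\bar\theta$, $\theta\bar\theta\tau$, $\theta\bar\theta\bar\tau$, and
$$\langle\theta\bar\theta,\ \theta\bar\tau,\ \bar\theta\tau\rangle\oplus\langle\theta\tau,\ \bar\theta\bar\tau,\ \tau^2\rangle\simeq W[1,\,1].$$
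(The Bott-Chern cohomology of this manifold is known, see [TT17].) For every $r\geq2$, both $E_{r,\,BC}$ and $E_{r,\,A}$ have dimension one in bidegrees $(0,\,0)$, $(2,\,1)$, $(1,\,2)$, $(3,\,3)$ and vanish elsewhere. So, (\ref{eqn:star}) holds, although the De Rham cohomology is not pure.
\end{Ex}

\subsection{Proof of Theorem \ref{The:realisation}}

We will encode the differentials of $\cZ$ in an algebraic class on an abelian variety, and then in the cup product of a projective manifold $B$ of dimension $m:=n-1\geq2$. Three ingredients are taken from elsewhere: finite groups acting on products of curves to isolate pieces of cohomology (cf. [Sch15]), vector bundles as a means of smoothing cycles (cf. [Kle69]), and the Godeaux-Serre method for making an action free [Ser58].

\vspace{1ex}

$\bullet$ {\it Step 1: the abelian variety.} Let $E=\C/\Z[i]$, let $N\geq2$ be a large integer, and put
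$$Y=E^2\times Y',\qquad Y'=(E^{m-1})^{2N}.$$
We call the factor $E^2$, with coordinates $(u,\,v)$, {\it block $0$}, and the factors $E^{m-1}$ {\it blocks $1,\dots,2N$}. Let $G$ be the group of those changes of signs of the coordinates for which the product of the signs in a block takes a common value $\varepsilon(g)$ on blocks $0,\dots,N$ and the value $1$ on the other blocks. Superscripts $+$ and $-$ will denote the invariant and the $\varepsilon$-isotypic parts of a $G$-module.

For a block $\beta$, let $T_\beta\subset H^\bullet(Y,\,\C)$ be the tensor product of the spaces $H^1(E,\,\C)$ of its factors. Put
$$U=T_1\oplus\dots\oplus T_N,\qquad V=T_{N+1}\oplus\dots\oplus T_{2N}.$$
Both lie in degree $m-1$. We have $H^\bullet(E^2,\,\C)=\C\oplus R\oplus T_0$, where $R$ is spanned by the point classes of the two factors and their product. Note that $R\,T_0=0$. With a $G$-invariant variable $\xi$ of bidegree $(1,\,1)$, put
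$$H=H^\bullet(Y,\,\C)[\xi],\qquad Q=H^\bullet(Y',\,\C)[\xi].$$
The group $G$ acts on a K\"unneth summand by $1$, resp. by $\varepsilon$, if and only if the factors contributing $H^1(E,\,\C)$ form a union of blocks that includes an even, resp. odd, number of the blocks $0,\dots,N$. In particular, $V$ is invariant, while $Q^-$ vanishes in degrees $<m-1$ and equals $U$ in degree $m-1$. Hence
\begin{equation}\label{eqn:sectors}
H^+=Q^+\oplus R\,Q^+\ \mbox{ in degrees}\leq m-2,\qquad H^-=T_0\,Q^+\oplus U\ \mbox{ in degrees}\leq m-1.
\end{equation}

Let $P_0\to E^2$ be the principal $E$-bundle obtained by dividing $\C^3$ by the maps
$$(u,\,v,\,w)\mapsto(u+\alpha,\ v+\beta,\ w+(\beta+\bar\beta)u+\gamma),\qquad\alpha,\beta,\gamma\in\Z[i].$$
The form $\theta=dw-(v+\bar v)\,du$ descends to $P_0$ and satisfies (\ref{eqn:structure}) with $\sigma=du\wedge dv$ and $\tau=du\wedge d\bar v$. The classes $\sigma,\tau,\bar\sigma,\bar\tau$ form a basis of $T_0$, and $\kappa=-2\sigma\bar\sigma$ spans $H^4(E^2,\,\C)$. The action of $G$ on $E^2$ lifts to $P_0$ by $w\mapsto\varepsilon(g)w$, and then $g^\star\theta=\varepsilon(g)\theta$. Put $\Theta=\langle\theta,\,\bar\theta\rangle$.

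\vspace{1ex}

$\bullet$ {\it Step 2: encoding $\cZ$ in a Hodge class.} Grade the dual space $V^\vee$ by placing the dual of $V^{p,\,q}$ in bidegree $(m-p,\,m-q)$. Every bidegree of total degree $m=n-1$ occurs at least $N$ times in $\Theta U:=\Theta\otimes U$, and every non-corner bidegree of total degree $n$ occurs at least $N$ times in $V^\vee$. Both spaces carry a conjugation and a $\Q(i)$-structure, given by the monomials in $\theta$, $\bar\theta$ and the differentials of the coordinates and of their conjugates.

By hypothesis, $\cZ$ also has a conjugation, which permutes its vertices and exchanges its two differentials. The vertices span a $\Q(i)$-structure. For $N\geq\dim\cZ$, we can identify the lower part of $\cZ$ with a direct summand of $\Theta U$ and its upper part with a direct summand of $V^\vee$, compatibly with all these structures. Indeed, the choices are free in the bidegrees with $p<q$, they are determined by conjugation for $p>q$, and for $p=q$ we make them in the $\Q$-vector spaces of real elements. Extending the differentials of $\cZ$ by zero, we get maps
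$$D',\,D'':\Theta U\longrightarrow V^\vee$$
of bidegrees $(1,\,0)$ and $(0,\,1)$, defined over $\Q(i)$ and exchanged by conjugation.

Define a linear form $\lambda$ on $H^{2m}(Y,\,\C)$ as follows. For $x\in U$ and $y\in V$, put
\begin{equation}\label{eqn:lambda}
\begin{array}{ll}
\lambda(\sigma xy)=D'(\theta x)(y),\qquad&\lambda(\tau xy)=D''(\theta x)(y),\\[1ex]
\lambda(\bar\tau xy)=D'(\bar\theta x)(y),&\lambda(\bar\sigma xy)=D''(\bar\theta x)(y),
\end{array}
\end{equation}
and let $\lambda$ vanish on the K\"unneth summands outside $T_0\otimes U\otimes V$. Then $\lambda$ is real and defined over $\Q(i)$, hence rational. It is $G$-invariant and vanishes outside bidegree $(m,\,m)$. So, $\lambda(\alpha)=\int_Yz\,\alpha$ for a $G$-invariant rational class $z$ of bidegree $(k,\,k)$, where $k=\dim Y-m$. Let $h$ be the ample invariant divisor on $Y$ that is the sum of the pull-backs of the origins of all the factors $E$. Since $\lambda$ kills the multiples of the point classes of the factors, and since $k>m$, we have
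$$zh=0\qquad\mbox{and}\qquad z^2=0.$$

$\bullet$ {\it Step 3: a vector bundle.} The space $H^{1,\,1}(Y)$ is defined over $\Q(i)$ and stable under conjugation, so it is spanned by divisor classes. Their products span $H^{k,\,k}(Y)$. So, $z$ is a rational polynomial in divisor classes, hence a rational linear combination of Chern characters of line bundles. Thus, $N_1z=\ch\cF_1-\ch\cF_2$ for an integer $N_1>0$ and vector bundles $\cF_1,\cF_2$ on $Y$.

For large $a$, choose a surjection $\cO_Y^{M_0}\to\cF_2(ah)$ with $M_0>2m$, and let $\cF_3$ be its kernel. The bundle $\cE_0=\cF_1(ah)\oplus\cF_3$ has Chern character $M_0+N_1z\,e^{ah}=M_0+N_1z$. Therefore, the $G$-equivariant bundle $\cE=\bigoplus_{g\in G}g^\star\cE_0$, of rank $M>2m$, has total Chern class $1+\mu z$ for a rational number $\mu\neq0$. Its total Segre class is $1-\mu z$.

\vspace{1ex}

$\bullet$ {\it Step 4: the base.} Let $\Proj(\cE)\to Y$ be the bundle of lines in $\cE$. Identifying $\xi$ with $c_1(\cO(1))$, we have $H^j(\Proj(\cE),\,\C)=H^j$ for $j\leq2m$. An element $g\neq1$ of $G$ is an involution that fixes none of the summands of $\cE$. So, over each of its fixed points in $Y$, both of its eigenspaces have dimension $M/2$. Hence, $G$ acts freely on $\Proj(\cE)$ outside a subvariety of codimension $\geq M/2>m$.

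Choose $s>0$ such that $\xi+sh$ is ample. A multiple $e(\xi+sh)$ comes from a very ample line bundle on $\Proj(\cE)/G$. Let $B\subset\Proj(\cE)$ be the preimage of the intersection of
$$\nu:=\dim\Proj(\cE)-m=M-1+k$$
general hyperplane sections. By Bertini's theorem, $B$ is a smooth projective $m$-fold on which $G$ acts freely. Its complement is a union of $\nu$ affine open sets, so the Lefschetz theorem applies: $H^j\to H^j(B,\,\C)$ is bijective for $j<m$. In particular, $B$ is connected. We put
$$X:=(B\times_{E^2}P_0)/G.$$
This is a compact complex $n$-fold to which Lemma \ref{Lem:model} applies.

Extend $\lambda$ to $H^{2m}$ by zero on the multiples of $\xi$. We claim that, for all $\alpha\in H^{2m}$,
\begin{equation}\label{eqn:integral}
e^{-\nu}\int_B\alpha=\lambda_0(\alpha)-\mu\,\lambda(\alpha),\qquad\mbox{where}\quad\lambda_0(\alpha):=\int_{Y\times\Proj^{M-1}}\alpha\,(\xi+sh)^\nu
\end{equation}
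and $\xi$ is read as the hyperplane class in the last integral. To see this, take $\alpha=y\,\xi^j$ with $y\in H^\bullet(Y,\,\C)$, expand $\alpha\,(\xi+sh)^\nu$ on $\Proj(\cE)$ and push it forward to $Y$. The term $1$ of the Segre class gives $\lambda_0(\alpha)$. The term $-\mu z$ gives $-\mu\binom{\nu}{j}s^j\int_Yy\,h^jz$, which equals $-\mu\,\lambda(\alpha)$ because $zh=0$.

Note that $\lambda_0$ vanishes on every K\"unneth summand that involves a factor $H^1(E,\,\C)$, and that $\lambda$ vanishes on the multiples of $\kappa$. By Poincar\'e duality, $H^{m+1}(B,\,\C)=(H^{m-1})^\vee$. We view $V^\vee$ as the subspace of linear forms that vanish on the K\"unneth summands outside $V$. We draw three consequences from (\ref{eqn:integral}).

\vspace{1ex}

(a)\, {\it If $0\neq q\in Q^j$ and $j\leq m-2$, then $\kappa q\neq0$ in $H^{j+4}(B,\,\C)$.}

Indeed, $\xi+sh$ restricts to a K\"ahler class $\omega$ on $Y'\times\Proj^{M-1}$, which has dimension $\nu+m-2$. By the Hard Lefschetz theorem, $q\,\omega^\nu\neq0$, so $\int qq'\omega^\nu\neq0$ for some $q'\in Q^{2m-4-j}$. Then $\lambda_0(\kappa qq')\neq0=\lambda(\kappa qq')$.

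\vspace{1ex}

(b)\, {\it The differentials $\del,\delbar$ of $\cK$ map $\Theta U$ into $V^\vee$, and they equal $-e^\nu\mu D'$ and $-e^\nu\mu D''$ there.}

Indeed, let $c\in T_0$, $x\in U$ and $y\in H^{m-1}$. Each term of $cx$ involves $m+1$ factors $H^1(E,\,\C)$, and $y$ has degree $m-1$, so $\lambda_0(cxy)=0$. Moreover, $\lambda(cxy)$ only depends on the component of $y$ in $V$. It remains to compare (\ref{eqn:structure}) with (\ref{eqn:lambda}).

\vspace{1ex}

(c)\, {\it The space $V^\vee$ injects into $H_{BC}^{m+1}(\cK)$.}

Indeed, a $\del\delbar$-exact element of degree $m+1$ is of the shape $\kappa q$ with $q\in H^{m-3}$. Let $y\in V$. Each term of $y$ involves $m-1>\deg q$ factors $H^1(E,\,\C)$ outside block $0$, so $\lambda_0(\kappa qy)=0=\lambda(\kappa qy)$. Thus, $\kappa q$ vanishes on $V$, and it can lie in $V^\vee$ only if it is zero.

\vspace{1ex}

$\bullet$ {\it Step 5: the zigzags.} In any bounded double complex, $\del$ and $\delbar$ induce maps $H_A^j\to H_{BC}^{j+1}$. The direct sum of the proper zigzags in degrees $(j,\,j+1)$ is isomorphic to
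\begin{equation}\label{eqn:pencil}
\del,\,\delbar:\ H_A^j/(\ker\del\cap\ker\delbar)\longrightarrow\del H_A^j+\delbar H_A^j\subset H_{BC}^{j+1},
\end{equation}
as one sees on each indecomposable complex. We compute (\ref{eqn:pencil}) for $\cK$ and $j\leq m$. Call an element {\it closed} if both $\del$ and $\delbar$ kill it. By the Lefschetz theorem and (\ref{eqn:sectors}), $\cK$ coincides in degrees $\leq m$ with
$$H^\bullet(B,\,\C)^+\ \oplus\ \theta\bar\theta\,R\,Q^+\ \oplus\ \Theta\,T_0\,Q^+\ \oplus\ \Theta U\ \oplus\ \theta\bar\theta\,Q^+.$$
The operator $\del\delbar$ vanishes on the first four summands. By (a), it is injective on the last one in these degrees. The first two summands consist of closed elements, since $R\,T_0=0$. As for the third one, the map
$$(\del,\,\delbar):\Theta\,T_0\longrightarrow\C\kappa\oplus\C\kappa$$
sends $\delbar(\theta\bar\theta)$ to $(\kappa,\,0)$ and $\del(\theta\bar\theta)$ to $(0,\,-\kappa)$. So, every element of $\Theta\,T_0\,Q^+$ is closed modulo $\del(\theta\bar\theta\,Q^+)+\delbar(\theta\bar\theta\,Q^+)$.

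It follows that $H_A^j(\cK)$ is spanned by closed elements for $j<m$, so there are no proper zigzags in degrees $(j,\,j+1)$. For $j=m$, it is spanned by closed elements and by $\Theta U$. By (b) and (c), the complex (\ref{eqn:pencil}) is then isomorphic to
$$D',\,D'':\ \Theta U/(\ker D'\cap\ker D'')\longrightarrow\im D'+\im D'',$$
which is $\cZ$. By Lemma \ref{Lem:model}, we have found all the proper zigzags of $\cA_X$ in degrees $(j,\,j+1)$ with $j\leq n-1$. By (Z2), the others are their duals. \hfill$\Box$

\section{Applications to the sharpness of the characterisations}

\noindent{\it Proof of Theorem \ref{The:test}.} Statement (ii) and the sufficiency in (i) follow from Corollary \ref{Cor:pairs}.

\vspace{1ex}

$\bullet$ {\it All the short pairs are needed.} Suppose that $\widehat S$ misses a short pair $\Gamma=\{(p+1,\,q),\,(p,\,q+1)\}$. Then it misses $\widehat\Gamma$. By duality, we may assume $p+q\leq n-1$. We choose $X$ as follows:

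\vspace{1ex}

-- if $p+q=0$, the Hopf manifold of Example \ref{Ex:Hopf};

-- if $1\leq p+q\leq n-2$, the manifold of Proposition \ref{Prop:suspension};

-- if $p+q=n-1$, the manifold of Theorem \ref{The:realisation}, where $\cZ$ is the sum of the zigzag of type $L$ whose only lower vertex has bidegree $(p,\,q)$ and of its conjugate.

\vspace{1ex}

\noindent In each case, the proper zigzags have length three. Since $r\geq2$, only their ends survive, so $\Phi_r(X)=\widehat\Gamma$. Thus, $X$ passes the test on $S$, but its De Rham cohomology is not pure. This completes the proof of (i).

\vspace{1ex}

$\bullet$ {\it The long pairs with a member of degree $n$ are needed.} Suppose that $\widehat S$ misses such a pair $\Gamma$. By duality, we may assume that its members have degrees $n-1$ and $n$. The zigzag of type $I$ with $l=r$ whose ends lie at $\Gamma$ avoids the corners. Apply Theorem \ref{The:realisation} to the sum of this zigzag and of its conjugate. We get a manifold $X$ with $\Phi_r(X)=\widehat\Gamma$. It passes the test on $S$, but it is not a page-$(r-1)$-$\del\delbar$-manifold.

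\vspace{1ex}

$\bullet$ {\it Proof of (iii).} Suppose that the test on $S$ characterises the page-$(r-1)$-$\del\delbar$-manifolds. Then $\widehat S$ meets all the pairs considered above. We must show that it meets every long pair.

If $r\geq n$, there are no long pairs: the only candidates are $\{(0,\,n-1),\,(n,\,0)\}$ and $\{(0,\,n),\,(n,\,1)\}$ for $r=n$, and both contain a corner.

If $S=\{p+q\in K\}$, note that every total degree $1,\dots,2n-1$ contains a short pair, because $n\geq3$. So, $\widehat S$ contains all the bidegrees of these total degrees. This also proves the last assertion of (iii).

If $S=\{p-q\in K\}$, membership of $\widehat S$ only depends on $p-q$. By duality, it suffices to consider a long pair in degrees $(j,\,j+1)$ with $j\leq n-2$. Its translate by $(t,\,t)$, for a suitable $t\geq1$, lies in degrees $(n-1,\,n)$ or $(n,\,n+1)$. All its indices are $\geq1$, hence $\leq n$, and it contains no corner. So, the translate is a long pair with a member of degree $n$. It meets $\widehat S$, hence so does the original pair. \hfill$\Box$

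\vspace{2ex}

\noindent{\it Proof of Corollary \ref{Cor:range}.} By (Z2) and (Z3), such a manifold has a zigzag of type $I$ with $l=r$. Its ends form a long pair, so $r\leq n-1$. Conversely, if $r\leq n-1$, apply Theorem \ref{The:realisation} to the sum of the zigzag of type $I$ with ends $(0,\,n-1)$ and $(r,\,n-r)$ and of its conjugate. All the proper zigzags of the resulting $n$-fold are even with $l=r$. \hfill$\Box$

\vspace{3ex}

\noindent{\bf References.}

\vspace{1ex}

\noindent [AT13]\, D. Angella, A. Tomassini --- {\it On the $\del\delbar$-Lemma and Bott-Chern Cohomology} --- Invent. Math. {\bf 192} (2013), 71--81.

\vspace{1ex}

\noindent [AT17]\, D. Angella, N. Tardini --- {\it Quantitative and Qualitative Cohomological Properties for Non-K\"ahler Manifolds} --- Proc. Amer. Math. Soc. {\bf 145} (2017), 273--285.

\vspace{1ex}

\noindent [BR14]\, L. Bigalke, S. Rollenske --- {\it Erratum to: The Fr\"olicher Spectral Sequence Can Be Arbitrarily Non-Degenerate} --- Math. Ann. {\bf 358} (2014), 1119--1123.

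\vspace{1ex}

\noindent [CdV87]\, Y. Colin de Verdi\`ere --- {\it Construction de laplaciens dont une partie finie du spectre est donn\'ee} --- Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 20} (1987), 599--615.

\vspace{1ex}

\noindent [Kle69]\, S. Kleiman --- {\it Geometry on Grassmannians and Applications to Splitting Bundles and Smoothing Cycles} --- Publ. Math. IH\'ES {\bf 36} (1969), 281--297.

\vspace{1ex}

\noindent [KQ20]\, M. Khovanov, Y. Qi --- {\it A Faithful Braid Group Action on the Stable Category of Tricomplexes} --- SIGMA {\bf 16} (2020), 019.

\vspace{1ex}

\noindent [KS23]\, H. Kasuya, J. Stelzig --- {\it Complex Non-K\"ahler Manifolds That Are Cohomologically Close to, or Far from, Being K\"ahler} --- arXiv:2303.03641.

\vspace{1ex}

\noindent [Nak75]\, I. Nakamura --- {\it Complex Parallelisable Manifolds and Their Small Deformations} --- J. Differential Geom. {\bf 10} (1975), 85--112.

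\vspace{1ex}

\noindent [PSU21]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Bott-Chern and Aeppli Cohomologies and Applications} --- J. Reine Angew. Math. {\bf 777} (2021), 157--194. Statements and numbering are quoted from arXiv:2007.03320.

\vspace{1ex}

\noindent [PSU24]\, D. Popovici, J. Stelzig, L. Ugarte --- {\it Higher-Page Hodge Theory of Compact Complex Manifolds} --- Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 25} (2024), 1431--1464.

\vspace{1ex}

\noindent [Sch15]\, S. Schreieder --- {\it On the Construction Problem for Hodge Numbers} --- Geom. Topol. {\bf 19} (2015), 295--342.

\vspace{1ex}

\noindent [Ser58]\, J.-P. Serre --- {\it Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$} --- Symposium Internacional de Topolog\'{\i}a Algebraica, Mexico (1958), 24--53.

\vspace{1ex}

\noindent [Ste21]\, J. Stelzig --- {\it On the Structure of Double Complexes} --- J. London Math. Soc. (2) {\bf 104} (2021), 956--988.

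\vspace{1ex}

\noindent [Ste22]\, J. Stelzig --- {\it On Linear Combinations of Cohomological Invariants of Compact Complex Manifolds} --- Adv. Math. {\bf 407} (2022); arXiv:2103.08419.

\vspace{1ex}

\noindent [Ste25]\, J. Stelzig --- {\it Differential Forms and Invariants of Complex Manifolds} --- Complex Manifolds (2025), doi:10.1515/coma-2025-0011; arXiv:2503.05983.

\vspace{1ex}

\noindent [Tan94]\, D. Tanr\'e --- {\it Mod\`ele de Dolbeault et fibr\'e holomorphe} --- J. Pure Appl. Algebra {\bf 91} (1994), 333--345.

\vspace{1ex}

\noindent [TT17]\, N. Tardini, A. Tomassini --- {\it On Geometric Bott-Chern Formality and Deformations} --- Ann. Mat. Pura Appl. {\bf 196} (2017), doi:10.1007/s10231-016-0575-6.

\end{document}
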